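# The motion of massive vortices in a two-component Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross–Pitaevskii system for two immiscible condensates in a planar domain, for data in which the second component fills the cores of finitely many vortices of the first. The vortices may have any degrees. We show that, as the healing length tends to zero, they obey second order equations of motion. If the self-interaction of the second component vanishes in the limit, we obtain the massive point vortex model, which had previously been derived from this system only formally. Otherwise the cores become rigid discs in a perfect fluid and acquire an added mass. In the first case we also prove that a filled vortex at the centre of a circular container is stable for all times exactly when the mass ratio of the two components is less than $1/2$.

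## 1 Introduction and main results

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. In suitable units, a mixture of two condensates in $\Omega$ is described by the system

$$
\begin{aligned}
i\partial_tu&=-\tfrac12\Delta u+\varepsilon^{-2}\big(|u|^2+g|v|^2-1\big)u,\\
i\partial_tv&=-\tfrac1{2m}\Delta v+\varepsilon^{-2}\big(g|u|^2+\beta^2|v|^2-\beta\big)v,
\end{aligned}\tag{1.1}
$$

which we supplement with homogeneous Neumann conditions. Here $\varepsilon$ is the healing length, $m$ is the ratio of the atomic masses, and $1,g,\beta^2$ are the coupling constants. The components are immiscible if $g>\beta$. In that case $v$ is expelled from the bulk of $u$ and can collect in the cores of its vortices.

If $v=0$, vortices of degrees $d_i=\pm1$ at points $q_i$ follow the Kirchhoff law $2\pi d_i\dot q_i^\perp=\nabla_{q_i}\Phi(q)$ as $\varepsilon\to0$, where $\Phi$ is the renormalized energy. If the $i$-th core carries a mass $M_i$ of the second component, one expects instead

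$$
M_i\ddot q_i=2\pi d_i\,\dot q_i^\perp-\nabla_{q_i}\Phi(q).\tag{1.2}
$$

This is the massive point vortex model. It was proposed by Richaud, Penna, Mayol and Guilleumas [19]. Richaud, Penna and Fetter [18] obtained it by inserting trial functions into the Lagrangian of (1.1), assuming that each core stays attached to its vortex. To our knowledge, its rigorous derivation from (1.1) has remained open.

We derive (1.2) when $\beta\to0$ at an arbitrary rate, with fixed atomic masses and particle numbers. We also find the limit when $\beta$ stays positive, which is a different system.

The cores carry an energy of order $1/\varepsilon$, whereas the motion is decided at order one, and their profile is not known explicitly. Moreover, atoms can pass from one core to another, and a transfer of mass of order $\varepsilon$ can already release an energy of order one. We handle the first difficulty by comparison arguments that need no uniqueness or nondegeneracy of the profile. For the second, we include the transferred mass as an additional unknown in a Gronwall argument for a modulated energy.

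In Section 2 we put both limit systems into a common weak form. In Section 3 we show that an almost minimizing droplet of the second component keeps all but a bounded part of its energy in one disc. In Section 4 we deduce that the vortices cannot leave the droplets, and we obtain a lower bound for the energy with error $o(1)$. The limit is taken in Section 5.

For a single component, the Kirchhoff law was proved by Colliander and Jerrard [5] and Lin and Xin [14], and refined in [13, 6]. From [5, 14] we take the idea of controlling the defect in the momentum equation by the excess energy. Static sharp interface limits for two components were obtained in [1, 10, 11]. They concern the leading order of the energy.

Rigid bodies in a planar perfect fluid, and their convergence to massive point vortices, are studied in [8, 9]. The small mass limit of (1.2) is analysed in [16]. An added mass for filled vortices was proposed on physical and numerical grounds in [20, 21], and the stabilization of multiply quantized vortices by a second component was reported in [17].

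### 1.1 The model

Fix $m,g>0$ and let $0\le\beta=\beta_\varepsilon\to\beta_0\in[0,g)$. The energy of $\psi=(u,v)$ on a set $S$ is

$$
E(\psi;S)=\int_S\frac12|\nabla u|^2+\frac1{2m}|\nabla v|^2+\frac{W(|u|,|v|)}{\varepsilon^2},\qquad
W(a,b)=\frac12(a^2+\beta b^2-1)^2+(g-\beta)a^2b^2 .
$$

We write $E(\psi)=E(\psi;\Omega)$ and $j(u)=\operatorname{Im}(\bar u\nabla u)$.

By a solution we mean a weak solution $\psi\in C(\mathbb R;H^1(\Omega))$ that conserves $E$ and, if $\Omega$ is the unit disc, the angular momentum $\int x^\perp\cdot(j(u)+j(v))$. Such solutions exist for all $H^1$ data by the same argument as for the scalar equation [4, Section 3.6]. For $\varphi\in C^\infty(\overline\Omega)$ and divergence-free $X\in C_c^\infty(\Omega)$, they satisfy

$$
\begin{gathered}
\frac{d}{dt}\int\varphi|u|^2=\int j(u)\cdot\nabla\varphi,\qquad
\frac{d}{dt}\int\varphi|v|^2=\frac1m\int j(v)\cdot\nabla\varphi,\\
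\frac{d}{dt}\int(j(u)+j(v))\cdot X=\int\operatorname{Re}\Big(\nabla u\otimes\nabla\bar u+\frac1m\nabla v\otimes\nabla\bar v\Big):\nabla X .
\end{gathered}\tag{1.3}
$$

Fix particle numbers $N_1,\dots,N_k>0$ and degrees $d_1,\dots,d_k\in\mathbb Z$, and set

$$
M_i=mN_i,\qquad R_i=\sqrt{\beta_0N_i/\pi},\qquad \rho=\sqrt{\beta+\varepsilon}.
$$

The cores will have a size of order $\rho$. Let $\mathcal Q$ be the set of $q=(q_1,\dots,q_k)$ for which the closed discs $\overline B(q_i,R_i)$ are disjoint and contained in $\Omega$. These discs are points if $\beta_0=0$. Put

$$
\Omega(q,\ell)=\Omega\setminus\bigcup_i\overline B(q_i,R_i+\ell),\qquad\mathcal F(q)=\Omega(q,0).
$$

Let $U_q=\nabla^\perp\Psi_q$, where $\Delta\Psi_q=2\pi\sum d_i\delta_{q_i}$ and $\Psi_q=0$ on $\partial\Omega$. Then $U_q=\nabla\theta_q$ with $e^{i\theta_q}$ single-valued. Given velocities $V\in(\mathbb R^2)^k$, we define the fluid velocity $U[q,V]$, its singular part $A_q$ and the function $\Phi$ as follows.

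* If $\beta_0=0$, then $U[q,V]=A_q=U_q$, and $\Phi$ is the renormalized energy of [3]:
$$\Phi(q)=\lim_{s\to0}\Big(\frac12\int_{\Omega(q,s)}|U_q|^2-\pi\sum d_i^2\log\frac1s\Big).$$
* If $\beta_0>0$, then $A_q=0$ and $\Phi=0$. The field $U[q,V]$ is the divergence- and curl-free field on $\mathcal F(q)$ that is tangent to $\partial\Omega$ and has normal component $V_i\cdot n$ and circulation $2\pi d_i$ on $\partial B(q_i,R_i)$.

In both cases the limiting energy is

$$
H(q,V)=\sum_i\frac{M_i}2|V_i|^2+\Phi(q)+\frac12\int_{\mathcal F(q)}|U[q,V]-A_q|^2 .
$$

We next define the energy of the cores. A *profile* is a pair $(a,b)$ of nonnegative functions such that $(a-1,b)\in H^1(\mathbb R^2)$ has compact support. Its *mass* is $\int b^2$. Let $e(N)$ be the infimum of $E((a,b);\mathbb R^2)$ over profiles of mass $N$. With $\theta$ the polar angle, let

$$
\gamma(N,d,r)=\inf\Big\{E(\psi;B_r):\ \psi=(e^{id\theta},0)\text{ on }\partial B_r,\ \int_{B_r}|v|^2=N\Big\}-\pi d^2\log r .
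$$

Extension by $(e^{id\theta},0)$ shows that $\gamma$ is nonincreasing in $r$. If $\beta_0=0$, we choose radii $r_\varepsilon\to0$ with $r_\varepsilon/\rho\to\infty$ and set $\mathcal E_\varepsilon=\sum\gamma(N_i,d_i,r_\varepsilon)$. If $\beta_0>0$, we set $\mathcal E_\varepsilon=\sum e(N_i)$.

Outside the cores we use the quantities

$$
\begin{aligned}
\tilde E(\psi;y,\ell)&=\int_{\Omega(y,\ell)}\frac12|\nabla u-iA_yu|^2+\frac1{2m}|\nabla v|^2+\frac W{\varepsilon^2},\\
Z(\psi;y,\ell)&=\tilde E(\psi;y,\ell)+\frac1{\varepsilon^2}\int_{\Omega(y,\ell)}|v|^2 .
\end{aligned}
$$

**Definition 1.1.** A family $\psi_\varepsilon\in H^1(\Omega;\mathbb C^2)$ is *well prepared* at $(q,V)$ if the following hold.

* **(W1)** There are $y^\varepsilon\to q$ with $Z(\psi_\varepsilon;y^\varepsilon,\ell)=O(1)$. If $\beta_0=0$, this is required for $\ell=L\rho$ with some fixed $L>0$. If $\beta_0>0$, it is required for every small fixed $\ell>0$.
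* **(W2)** $j(u_\varepsilon)\to U[q,V]$ in $\mathcal D'(\mathcal F(q))$, and for small fixed $\ell>0$,
$$\int_{B(q_i,R_i+\ell)}|v_\varepsilon|^2=N_i+o(\varepsilon),\qquad\int_{B(q_i,R_i+\ell)}j(v_\varepsilon)\to M_iV_i.$$
* **(W3)** $E(\psi_\varepsilon)\le\mathcal E_\varepsilon+H(q,V)+o(1)$.

The first condition says that the vortices lie inside the droplets. The last is the analogue of the energy condition in [5, 14].

### 1.2 Main results

We first record that such data exist.

**Proposition 1.2.** For every $q\in\mathcal Q$ and every $V$ there is a family that is well prepared at $(q,V)$, for a suitable choice of $r_\varepsilon$ if $\beta_0=0$.

Let $\mu_q=\sum N_i\delta_{q_i}$ if $\beta_0=0$, and $\mu_q=\beta_0^{-1}\sum 1_{B(q_i,R_i)}$ otherwise. We say that solutions $\psi_\varepsilon$ *follow* a curve $q:[0,T]\to\mathcal Q$ if, whenever $t_\varepsilon\to t$ in $[0,T]$, the family $(u,v)=\psi_\varepsilon(t_\varepsilon)$ is well prepared at $(q,V)=(q(t),\dot q(t))$ and satisfies

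$$
|v|^2\rightharpoonup\mu_q,\qquad
\int_{\Omega(q,\ell)}\big|\nabla u-iU[q,V]u\big|^2+|\nabla v|^2+\frac W{\varepsilon^2}\to0\quad\text{for all }\ell>0 .\tag{1.4}
$$

#### 1.2.1 The first regime

Here $\beta_0=0$ and the cores shrink to points. This includes $\beta\equiv0$, which is Gross's model of an impurity in a condensate [12].

**Theorem 1.3.** Let $\beta_0=0$ and let $q:[0,T]\to\mathcal Q$ solve (1.2). If $\psi_\varepsilon$ solves (1.1) and $\psi_\varepsilon(0)$ is well prepared at $(q(0),\dot q(0))$, then $\psi_\varepsilon$ follows $q$.

For one vortex in the unit disc we can control all times. Call the central vortex *stable* if for every $\eta>0$ there is $\eta'>0$ such that solutions whose data are well prepared at some $(q,V)$ with $|q|+|V|<\eta'$ satisfy

$$
\limsup_{\varepsilon\to0}\ \sup_{t\in\mathbb R}\int_{\eta<|x|<1}|\nabla(e^{-id_1\theta}u_\varepsilon)|^2+|\nabla v_\varepsilon|^2+\frac{W+|v_\varepsilon|^2}{\varepsilon^2}\le\eta .
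$$

**Theorem 1.4.** Let $\beta_0=0$, $\Omega=B(0,1)$, $k=1$ and $d_1\ne0$. The central vortex is stable if and only if $M_1<\pi/2$.

The first component has mass $\pi+o(1)$, so the threshold is the mass ratio $1/2$, for every degree. This is the value found in [18] for the model (1.2) with $d_1=1$.

#### 1.2.2 The second regime

If $\beta_0>0$, the cores keep a positive area, and a surface tension of order $1/\varepsilon$ makes them rigid. The limit is the classical system for discs in a perfect fluid,

$$
M_i\ddot q_i=-\int_{\partial B(q_i,R_i)}\Pi\,n,\qquad\partial_tU+U\cdot\nabla U+\nabla\Pi=0,\qquad U=U[q,\dot q],\tag{1.5}
$$

where $n$ points out of the discs. It reduces to a second order ODE for $q$ with smooth coefficients, which conserves $H$; see [8].

**Theorem 1.5.** Let $\beta_0>0$ and let $q:[0,T]\to\mathcal Q$ solve (1.5). If $\psi_\varepsilon$ solves (1.1) and $\psi_\varepsilon(0)$ is well prepared at $(q(0),\dot q(0))$, then $\psi_\varepsilon$ follows $q$.

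An isolated disc has added mass $\pi R_i^2$. Far from the wall and from the other cores, the inertia of a vortex is therefore approximately $(m+\beta_0)N_i$ rather than $mN_i$.

Theorems 1.3 and 1.5 hold up to the first contact of two cores, or of a core with the wall. They do not give a rate of convergence.

**General notation.** We set $x^\perp=(-x_2,x_1)$, let $\varepsilon\to0$ along an arbitrary sequence, and often drop the index $\varepsilon$. The constants $c,C$ and those implicit in $\lesssim$ depend on $\Omega,m,g,\beta_0,N_i,d_i$ and, locally uniformly, on the parameters $q^0,\delta,\Lambda_0$ introduced below. In contrast, $O(\cdot)$ and $o(\cdot)$ may depend on the family under consideration.

## 2 A weak form of the limit systems

Fix $q^0\in\mathcal Q$ and $\delta>0$ such that the discs $\overline B(q_i^0,R_i+5\delta)$ are disjoint and contained in $\Omega$. Let $\mathcal O=\Omega(q^0,2\delta)$. Choose radial cutoffs $\chi_i\in C_c^\infty(B(q_i^0,R_i+4\delta))$ equal to $1$ on $B(q_i^0,R_i+3\delta)$.

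For $\xi\in(\mathbb R^2)^k$, the field $X_\xi=-\nabla^\perp\sum\chi_i\,\xi_i^\perp\cdot x$ is divergence-free and equals $\xi_i$ on $B(q_i^0,R_i+3\delta)$. Its gradient is supported in $\mathcal O$. For $|q_i-q_i^0|\le\delta$ and $U=U[q,V]$, define

$$
P(q,V)\cdot\xi=\sum M_iV_i\cdot\xi_i+\int_{\mathcal F(q)}U\cdot X_\xi,\qquad
F(q,V)\cdot\xi=\int_{\mathcal O}U\otimes U:\nabla X_\xi .
$$

**Lemma 2.1.**

a) The maps $P,F,H$ are smooth, and $V\mapsto P(q,V)$ is affine and invertible. Solutions of (1.2), respectively (1.5), satisfy $\frac d{dt}P(q,\dot q)=F(q,\dot q)$.

b) Suppose that $\tilde V$ and $\varphi\in H^1(\mathcal F(q))$ satisfy $\sum M_i\tilde V_i\cdot\xi_i+\int(U+\nabla\varphi)\cdot X_\xi=P(q,V)\cdot\xi$ for all $\xi$. Then

$$
\sum\frac{M_i}2|\tilde V_i|^2+\Phi(q)+\frac12\int|U+\nabla\varphi-A_q|^2
=H(q,V)+\sum\frac{M_i}2|\tilde V_i-V_i|^2+\frac12\int|\nabla\varphi|^2 .
$$

*Proof.* The field $X_\xi-(U[q,\xi]-A_q)$ is divergence-free and has zero normal trace. Hence

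$$
\int_{\mathcal F(q)}\nabla\varphi\cdot X_\xi=\int_{\mathcal F(q)}\nabla\varphi\cdot(U[q,\xi]-A_q).\tag{2.1}
$$

Taking $\xi=V$ in the hypothesis of b), we see that the cross terms cancel when the squares are expanded. This proves b).

If $\beta_0=0$, integration by parts gives $P_i=M_iV_i-2\pi d_iq_i^\perp$. The tensor $U\otimes U-\frac12|U|^2I$ is divergence-free away from the vortices. Computing its flux through small circles gives $F_i=-2\pi d_iw_i^\perp=-\nabla_{q_i}\Phi$, where $w_i$ is the regular part of $U_q$ at $q_i$. This proves a) in this case.

If $\beta_0>0$, smoothness follows from the smooth dependence of $U$ on the domain. Write $U[q,V]-U[q,0]=\nabla\varphi_V$. By (2.1), the linear part of $P$ is the positive definite form $\sum M_iV_i\cdot\xi_i+\int\nabla\varphi_V\cdot\nabla\varphi_\xi$. Finally, Reynolds' theorem gives

$$
\frac d{dt}\int_{\mathcal F(q)}U\cdot X_\xi=F\cdot\xi+\sum_i\int_{\partial B(q_i,R_i)}\Pi\,n\cdot\xi_i ,
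$$

and we add Newton's equations in (1.5). ∎

## 3 The energy of a single droplet

For a pair $(a,b)$ of nonnegative functions we write $G(S)=E((a,b);S)$ and $N(S)=\int_Sb^2$, and we omit $S$ when it is $\mathbb R^2$. We split $G=G_\nabla+G_W$ into its gradient and potential parts. The total mass $N$ ranges over a fixed compact subset of $(0,\infty)$.

### 3.1 Basic estimates

**Lemma 3.1.** For $0\le N'\le N$ we have $\frac{N'}Ne(N)\le e(N')\le e(N)\lesssim1/\varepsilon$. In particular,

$$
e(N)-e(N')\lesssim(N-N')/\varepsilon.\tag{3.1}
$$

*Proof.* Dilating a profile by $\sqrt\lambda$ multiplies its mass and $G_W$ by $\lambda$ and leaves $G_\nabla$ unchanged. This gives the first two inequalities.

For the last one, take $a=\min(1,(|x|-r)_+/\varepsilon)$. If $\beta\le\varepsilon$, let $r=\sqrt\varepsilon$ and let $b$ be the multiple of $(r-|x|)_+$ with mass $N$. If $\beta>\varepsilon$, let $b=\min(\beta^{-1/2},(r-|x|)_+/\varepsilon)$, where $r\lesssim\sqrt\beta$ is determined by the mass. In both cases the energy density is $\lesssim\varepsilon^{-2}$ and is supported on a set of area $\lesssim\varepsilon$. ∎

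We will use the pointwise bounds

$$
(1-a^2)^2+\beta^2b^4\lesssim W+\beta b^2,\qquad W\gtrsim\min\big(b^2,(1-\beta b^2)^2\big).\tag{3.2}
$$

The first follows because $W\ge\beta^2b^4/8$ when $\beta b^2\ge2$. For the second, put $x=1-\beta b^2$. If $x\le0$ or $a^2\le x/2$, then $W\ge x^2/8$. Otherwise $W\gtrsim b^2x$, and either $x\ge1/2$ or $b^2\ge1/(2g)$.

Let $b_1=(8g)^{-1/2}$ and

$$
f(b)=\int_{b_1}^{\max(b,b_1)}\min(s,|1-\beta s^2|)\,ds.
$$

**Lemma 3.2.** We have $|\{b>b_1\}|\lesssim\varepsilon^2G+\beta N$. Moreover,

$$
N(S)\lesssim\varepsilon^2G_W(S)\big(1+G_\nabla(S)\big)\le\varepsilon^2\big(G(S)+G(S)^2\big)\tag{3.3}
$$

whenever $\|f(b)\|_{L^2(S)}\lesssim\|\nabla f(b)\|_{L^1(S)}$. This is the case if $b$ has compact support and $S$ is the plane or the exterior of a disc. It is also the case if $S$ is a square or a fixed bounded connected Lipschitz domain, and $b\le b_1$ on at least half of $S$.

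*Proof.* Where $b>b_1$, (3.2) gives $W\gtrsim1$ or $\beta b^2\ge1/2$. This proves the first assertion.

If $b\le2b_1$, then $b^2\lesssim W$. If $b\ge2b_1$, then $f(b)\gtrsim b$, because $|1-\beta s^2|\ge1/10$ on at least half of $[b/2,b]$. Thus $b^2\lesssim W+f(b)^2$. Since $f'(b)\lesssim\sqrt W$, we also have $\|\nabla f(b)\|_{L^1(S)}^2\lesssim\varepsilon^2G_W(S)G_\nabla(S)$, and (3.3) follows.

The listed cases are the Sobolev and Sobolev–Poincaré inequalities for $W^{1,1}$, which are scale invariant. The usual proof by integration along lines applies outside a disc, since from every point one horizontal and one vertical half-line miss the disc. ∎

**Lemma 3.3.** Let $S=\{s<|x-y|<s+w\}$ and $\varepsilon/\sqrt{1+g}\le h\le w/2$, and put

$$
\Theta=\frac hw\Big(G(S)+\big(h^{-2}+\beta\varepsilon^{-2}\big)N(S)\Big).
$$

There is a concentric layer in $S$ of width $2h$ and mass $\lesssim h^2\Theta$ with the following property. There is an *inner* pair that equals $(a,b)$ on the disc enclosed by the layer and $(1,0)$ beyond the layer, and an *outer* pair with these roles reversed. In the layer, both have energy $\lesssim\Theta$ and second component at most $b$.

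*Proof.* Among $\lfloor w/2h\rfloor$ disjoint layers, choose one on which $G+(h^{-2}+\beta\varepsilon^{-2})N\lesssim\Theta$. On one half of it, replace $b$ by $\chi b$, where $\chi$ goes linearly from $1$ to $0$. On the other half, keep $b=0$ and replace $a$ by $1+\chi(a-1)$ in the same way. By (3.2), the new potential and $(a-1)^2$ are both $\lesssim W+\beta b^2$. The bound follows, since $|\nabla\chi|=h^{-1}\lesssim\varepsilon^{-1}$. ∎

### 3.2 Concentration

Given a centre $y$, let $T(s)=G(\mathbb R^2\setminus B(y,s))$. The next lemma improves a tail that is a small fraction of the total energy to a bounded one.

**Lemma 3.4.** There is $\eta_0\in(0,1)$ with the following property. If a profile of mass $N$ satisfies $G\le e(N)+\Lambda$ with $\Lambda\ge1$, and $T(s)\le\eta/\varepsilon$ with $\eta\le\eta_0$, then $T(s+C\rho\sqrt\eta)\le4\Lambda$.

*Proof.* Suppose that $T(s')\le t$ with $4\Lambda\le t\le\eta_0/\varepsilon$. By (3.3), the mass outside $B(y,s')$ is $\lesssim\varepsilon^2t^2$. Apply Lemma 3.3 at the radius $s'$, with

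$$
h=\varepsilon(\beta+1/t)^{-1/2}\le\rho\sqrt{\varepsilon t},\qquad w=C_1\rho\sqrt{\varepsilon t}.
$$

Then $\Theta\lesssim\frac tw(\varepsilon^2t+\beta\varepsilon^2t^2)^{1/2}\le t/C_1$. Applying (3.1) to the inner profile gives

$$
e(N)-C\varepsilon t^2\le e(N)+\Lambda-T(s'+w)+Ct/C_1 .
$$

For $C_1$ large and $\eta_0$ small, we obtain $T(s'+w)\le t/2$. We iterate, starting from $t=\eta/\varepsilon$, until $t<4\Lambda$. The widths decrease geometrically, so their sum is $\lesssim\rho\sqrt\eta$. ∎

**Proposition 3.5.** There is a constant $L_0\ge1$ with the following property. Consider profiles of masses $N_\varepsilon\to N$ with $G\le e(N_\varepsilon)+O(1)$, and let $R=\sqrt{\beta_0N/\pi}$. Let $\ell=L_0\rho$ if $\beta_0=0$, and let $\ell>0$ be arbitrary and fixed otherwise. Along a subsequence there are points $z_\varepsilon$, independent of $\ell$, such that the following hold for $B=B(z_\varepsilon,R+\ell)$.

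a) $G(\mathbb R^2\setminus B)=O(1)$ and $N(\mathbb R^2\setminus B)=O(\varepsilon^2)$.

b) There is a profile of mass $N_\varepsilon$, equal to $(1,0)$ outside $B$, with energy at most $G(B)+o(1)$. In particular, $G(B)\ge e(N_\varepsilon)-o(1)$.

c) If $\beta_0>0$, then $(a,b)(z_\varepsilon+\cdot)\to(1-1_{B_R},\,\beta_0^{-1/2}1_{B_R})$ in $L^2_{loc}$, and $\varepsilon G(B(z_\varepsilon,R/2))\to0$.

*Proof.* The first two steps follow the concentration-compactness scheme of Lions [15]. In them we write $N$ for $N_\varepsilon$.

*Step 1. The mass does not spread out.* We have $|\{b>b_1\}|\lesssim\rho^2$. So we can tile the plane by squares $S$ of side $C\rho$, on each of which (3.3) holds. If $N_*$ is the largest mass of a square, then

$$
N(S)\lesssim\varepsilon^2G(S)+\sqrt{N_*}\,\varepsilon G(S).
$$

Summing gives $N\lesssim\varepsilon+\sqrt{N_*}$. Hence $N(B(y,C\rho))\ge c$ for some $y=y_\varepsilon$.

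*Step 2. The mass does not split.* By (3.3), a profile with mass $N'\in[c,N]$ and energy $\lesssim1/\varepsilon$ has $G_\nabla\gtrsim1/\varepsilon$. Dilating it to the mass $N$ gives the energy $\lambda G-(\lambda-1)G_\nabla$, with $\lambda=N/N'$. Therefore

$$
e(N')\ge\frac{N'}Ne(N)+c'\,\frac{N-N'}\varepsilon .\tag{3.4}
$$

Apply Lemma 3.3 around $y$ with $s=C\rho$, $w=L\rho$ and $h=\varepsilon/\rho$, where $L$ is large. Then $\Theta\lesssim1/(L\varepsilon)$ and $h^2\Theta\lesssim1/L$. The two resulting profiles satisfy

$$
G_{in}+G_{out}\le G+\frac C{L\varepsilon},\qquad N_{in}+N_{out}\ge N-\frac CL,\qquad N_{in}\ge c.
$$

Using (3.4) for the inner profile and Lemma 3.1 for the outer one, we get $N-N_{in}\le C/L+O(\varepsilon)$. By (3.1), it follows that $G_{in}\ge e(N)-C/(L\varepsilon)-O(1)$, and so

$$
T(s+w)\le\frac C{L\varepsilon}+O(1).
$$

Fix $L$ with $C/L<\eta_0$. Lemma 3.4 gives $T(L_0\rho/2)=O(1)$, where $L_0$ does not depend on the family. If $\beta_0=0$, we take $z_\varepsilon=y_\varepsilon$.

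*Step 3. The shape, if $\beta_0>0$.* Translate so that $y_\varepsilon=0$. In the variables $(a,\sqrt\beta\,b)$, replacing $\beta$ by $\beta_0$ changes $G$ by a factor $1+o(1)$. We may therefore apply the Modica–Mortola theorem for vector-valued two-well potentials [2, 7] on a large fixed disc $B'$.

It states that, along a subsequence, $(a,b)\to(1-1_S,\beta_0^{-1/2}1_S)$ in $L^1(B')$ for some set $S$, and that

$$
\liminf\varepsilon G(O)\ge\sigma\operatorname{Per}(S;O)\quad\text{for all open }O\subset B'.
$$

Here $\sigma>0$ is the distance between the wells $(1,0)$ and $(0,\beta_0^{-1/2})$ in the metric $2W(da^2+db^2/m)$. The convergence also holds in $L^2$, since $a^4+b^4\lesssim1+W$. Conversely, placing an almost optimal one-dimensional transition along a circle gives $\limsup\varepsilon e(N_\varepsilon)\le2\pi R\sigma$.

By Step 2 and (3.3), $S$ is compactly contained in $B'$ and $|S|=\pi R^2$. By the isoperimetric inequality it is a disc of radius $R$, whose centre we take as $z_\varepsilon$. The upper and lower bounds then agree, so the energy outside any fixed neighbourhood of $\partial S$ is $o(1/\varepsilon)$. This proves c). Lemma 3.4, with centre $z_\varepsilon$, gives $T(R+\ell/2)=O(1)$.

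*Step 4.* In both regimes we now have $T(R+\ell/2)=O(1)$, and (3.3) gives a). Apply Lemma 3.3 between the radii $R+\ell/2$ and $R+3\ell/4$, with $h=\varepsilon$. Then $\Theta=O(\varepsilon/\ell)=o(1)$, and the inner profile loses a mass $O(\varepsilon^2)$. A dilation by $1+O(\varepsilon^2)$ restores the mass at the cost $O(\varepsilon)$. This proves b). ∎

### 3.3 Inserting a vortex

**Lemma 3.6.** There are radial profiles of mass $N$ with $a\le1$ and $a=0$ on $B_{c\rho}$, such that the following hold.

a) If $\beta_0=0$, they equal $(1,0)$ outside $B_{L_0\rho}$ and $G\le e(N)+C$. Consequently,
$$\gamma(N,d,r)\le e(N)+\pi d^2\log(1/\rho)+C\qquad\text{for }r\ge L_0\rho.\tag{3.5}$$

b) If $\beta_0>0$, they equal $(1,0)$ outside $B_{R+o(1)}$, they satisfy $G\le e(N)+o(1)$, and $a\to1-1_{B_R}$ in $L^2_{loc}$.

*Proof.* Proposition 3.5 b) gives profiles with these supports and with $G\le e(N)+o(1)$. Replace $a$ by $\min(a,1)$, and then replace $1-a$ and $b$ by their symmetric decreasing rearrangements. Since

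$$
W=\tfrac12(1-a^2)^2+\tfrac12\beta^2b^4+(g-\beta)b^2-g(1-a^2)b^2,
$$

the energy does not increase, by the Pólya–Szegő and Hardy–Littlewood inequalities.

We claim that $b^2\gtrsim\rho^{-2}$ and $gb^2\ge1$ on $B_{2c\rho}$, if $c$ is small. For $\beta_0>0$, this follows from monotonicity and Proposition 3.5 c), if $2c\rho\le R/2$. For $\beta_0=0$, we have $\int b^4\lesssim\rho^{-2}$, by (3.2) if $\beta>\varepsilon$ and by Ladyzhenskaya's inequality if $\beta\le\varepsilon$. Thus $B_{2c\rho}$ contains at most half of the mass. The rest lies in $B_{L_0\rho}$, and the claim follows by monotonicity.

Now multiply $a$ by a cutoff that vanishes on $B_{c\rho}$ and equals $1$ outside $B_{2c\rho}$. The potential does not increase, since $\partial W/\partial(a^2)=a^2+gb^2-1\ge0$ on $B_{2c\rho}$. By the claim, $\int_{B_{2c\rho}}a^2\lesssim\rho^2\varepsilon^2G(B_{2c\rho})$. So the gradient term increases by at most

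$$
C\int_{B_{2c\rho}}\frac{a|\nabla a|}\rho+\frac{a^2}{\rho^2}\lesssim\varepsilon G(B_{2c\rho}).
$$

This is $\lesssim1$ in case a) and $o(1)$ in case b). Finally, (3.5) follows by testing with $(ae^{id\theta},b)$. ∎

## 4 The energy of multiple vortices

We use the following standard fact. Suppose that $\int|\nabla w_\varepsilon|^2+\varepsilon^{-2}(1-|w_\varepsilon|^2)^2$ is bounded on a fixed bounded Lipschitz domain. Then a subsequence converges weakly in $H^1$, and strongly in every $L^p$ with $p<\infty$, to an $S^1$-valued map $w$. Moreover $j(w_\varepsilon)\rightharpoonup j(w)$ in $L^{4/3}$, and $j(w)$ is curl-free with circulations in $2\pi\mathbb Z$. By (3.2), a bound on $Z$ gives such a bound for $u$ away from the cores.

### 4.1 The exterior of small cores

**Lemma 4.1.** Let $\varepsilon/s\to0$ and $n\to\infty$. Suppose that $\int_S|\nabla w|^2+\varepsilon^{-2}(1-|w|^2)^2=O(1)$, where $S=\{s<|x|<2^ns\}$. Then $\int_Sj(w)\cdot x^\perp/|x|^2\to0$.

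*Proof.* Let $I_l$ be $(\log2)^{-1}$ times the integral of $j(w)\cdot x^\perp/|x|^2$ over $\{2^ls<|x|<2^{l+1}s\}$. This is an average of circulations. Rescaling any two adjacent annuli to unit size and using the fact above, we find

$$
\max_l\operatorname{dist}(I_l,2\pi\mathbb Z)+\max_l|I_{l+1}-I_l|\to0 .
$$

One annulus has energy $O(1/n)$, and there $I_l\to0$. Hence $\max_l|I_l|\to0$.

Only $O(1)$ annuli have energy larger than a small absolute constant $\kappa$. It therefore suffices to show $|I_l|\lesssim\varepsilon':=2^{-l}\varepsilon/s$ for the others.

Rescale such an annulus to $\{1<|x|<2\}$, and set $\tilde w=w/\max(|w|,1/2)$. Then $|j(w)-j(\tilde w)|\lesssim|\nabla w|\,|1-|w|^2|$, and this has integral $\lesssim\varepsilon'$. Let $I(r)$ be the circulation of $j(\tilde w)$ on $\partial B_r$. Its mean is $\lesssim\sqrt\kappa$ in modulus. Its oscillation is $\lesssim\kappa$, because $\operatorname{curl}j(\tilde w)=2\det\nabla\tilde w$. So $|I(r)|<2\pi$, and therefore $I(r)=0$ whenever $|w|\ge1/2$ on $\partial B_r$. Every other circle carries an energy $\gtrsim1/\varepsilon'$, so the remaining radii have measure $\lesssim\varepsilon'$. ∎

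**Lemma 4.2.** Let $\beta_0=0$, $y^\varepsilon\to y\in\mathcal Q$, $s\to0$ and $\varepsilon/s\to0$. If $Z(\psi;y^\varepsilon,s)=O(1)$, then

$$
E(\psi;\Omega(y^\varepsilon,s))=\pi\sum d_i^2\log\frac1s+\Phi(y)+\tilde E(\psi;y^\varepsilon,s)+o(1).
$$

*Proof.* With $A=A_{y^\varepsilon}$ and $w=ue^{-i\theta_{y^\varepsilon}}$, we have

$$
\tfrac12|\nabla u|^2=\tfrac12|\nabla w|^2+\tfrac12|A|^2+\tfrac12|A|^2(|u|^2-1)+A\cdot j(w).
$$

The third term has integral $O(\varepsilon\|A\|_{L^4}^2)=O(\varepsilon/s)$. For the last term, choose $\sigma=2^ns$ comparable to a small fixed number and write

$$
A=\sum_i d_i1_{B(y_i^\varepsilon,\sigma)}\frac{(x-y_i^\varepsilon)^\perp}{|x-y_i^\varepsilon|^2}+Y_\varepsilon .
$$

The sum contributes $o(1)$ by Lemma 4.1. The fields $Y_\varepsilon$ are uniformly bounded, divergence-free and tangent to $\partial\Omega$. Along a subsequence they converge almost everywhere to a field $Y$ with the same properties.

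Also $j(w)1_{\Omega(y^\varepsilon,s)}$ converges weakly in $L^{4/3}(\Omega)$, along a subsequence, to some $j(w_0)$. Here $w_0$ is $S^1$-valued and has finite Dirichlet energy away from finitely many points, so $w_0\in H^1(\Omega;S^1)$. Since $\Omega$ is simply connected, $j(w_0)$ is a gradient, and $\int Y\cdot j(w_0)=0$. ∎

### 4.2 The lower bound

We use $q^0,\delta,\mathcal O,\chi_i$ and $X_\xi$ from Section 2. The particle number, centre, momentum and circulation of the $i$-th core are

$$
n_i=\int\chi_i|v|^2,\qquad Q_i=\frac1{N_i}\int\chi_i\,x\,|v|^2,\qquad p_i=\int\chi_i\,j(v),\qquad\Gamma_i=-\int j(u)\cdot\nabla^\perp\chi_i .
$$

Let $\ell_0=L_0\rho$ if $\beta_0=0$, and $\ell_0=\delta$ otherwise. We also set

$$
\nu=\frac1\varepsilon\sum|n_i-N_i|,\qquad
\mathcal P\cdot\xi=\int(j(u)+j(v))\cdot X_\xi,\qquad
\mathcal K=\min_{|y_i-q_i^0|\le\delta}Z(\psi;y,\ell_0).
$$

All these quantities are continuous functions of $\psi\in H^1$. Given $\Lambda_0$, we call a family *confined* if the following hold.

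* **(C1)** $E(\psi)\le\sum\big(e(N_i)+\pi d_i^2\log(1/\rho)\big)+\Lambda_0$.
* **(C2)** $\nu\le1$, $|\Gamma_i-2\pi d_i|\le1$ and $|Q_i-q_i^0|\le\delta/2$.
* **(C3)** $Z(\psi;y,\ell_1)=O(1)$ for some $y=y^\varepsilon$ with $|y_i-q_i^0|\le\delta$. Here $\ell_1=L\rho$ with some fixed $L$ if $\beta_0=0$, and $\ell_1=\delta$ otherwise.

The constants in the next proposition do not depend on $L$ or on the bound in (C3). This is what will allow a continuity argument in time.

**Proposition 4.3.** There are constants $K_0,C_0$ such that every confined family with $Q\to q$ has the following properties.

a) $\Gamma_i\to2\pi d_i$ and $\limsup\mathcal K\le K_0$. Moreover $Z(\psi;q,\ell)=O(1)$ for each fixed $\ell\in(0,\delta]$.

b) $|u|^2\to1_{\mathcal F(q)}$ in $L^1$, $|v|^2\rightharpoonup\mu_q$, $\|j(v)\|_{L^1}=O(1)$, and
$$\lim_{\ell\to0}\limsup_{\varepsilon\to0}\int_{\Omega\setminus\Omega(q,\ell)}|j(u)|=0.$$

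c) For each fixed $\ell\in(0,\delta]$,
$$\mathcal E_\varepsilon+\Phi(q)+\sum\frac{|p_i|^2}{2M_i}+\tilde E(\psi;q,\ell)\le E(\psi)+C_0\nu+o(1).\tag{4.1}$$

*Proof.* We may pass to subsequences freely. Write $G$ for the energy of $(|u|,|v|)$, so that

$$
E=G+E_{ph},\qquad E_{ph}(S)=\int_S\frac{|j(u)|^2}{2|u|^2}+\frac{|j(v)|^2}{2m|v|^2}.
$$

*Step 1. The droplets.* By (C3) and compactness on $\mathcal O$, every limit point of $\Gamma_i$ lies in $2\pi\mathbb Z$. By (C2) it equals $2\pi d_i$.

Apply Lemma 3.3 to $(|u|,|v|)$ on $\{R_i+2\delta<|x-q_i^0|<R_i+3\delta\}$, with $h=\varepsilon$. By (C3), $\Theta=O(\varepsilon)$. We obtain profiles $(a_i,b_i)$ of masses $n_i+O(\varepsilon^2)$, whose energies add up to at most $G(\Omega)+o(1)$. We claim that

$$
G(\Omega)+E_{ph}(\Omega\setminus\Omega(y,\ell_1))\le\sum e(N_i)+O(1).
$$

For $\beta_0>0$ this follows from (C1). For $\beta_0=0$, Lemma 4.2 and the bound $G(\Omega(y,\ell_1))\le Z(\psi;y,\ell_1)$ give

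$$
E_{ph}(\Omega(y,\ell_1))\ge\pi\sum d_i^2\log(1/\rho)-O(1),
$$

and we subtract this from (C1).

By (3.1) and $\nu\le1$, the $i$-th profile has energy at least $e(N_i)-O(1)$. Hence each profile satisfies the hypothesis of Proposition 3.5, and

$$
E_{ph}(\Omega\setminus\Omega(y,\ell_1))=O(1).\tag{4.2}
$$

Let $z_i$ be the centres given by that proposition. They satisfy $z_i-Q_i\to0$, so $z\to q$. For $\ell=L_0\rho$, respectively for any fixed $\ell\in(0,\delta]$, we get

$$
G(B(z_i,R_i+\ell))\ge e(N_i)-C|n_i-N_i|/\varepsilon-o(1).\tag{4.3}
$$

If $\beta_0>0$, we may take $z=q$ here, since $\ell$ is arbitrary.

*Step 2. Proof of a).* If $\beta_0>0$, then (C1) and (4.3) give $\tilde E(\psi;q,\ell)\le C+o(1)$ for each $\ell$.

Let $\beta_0=0$. Both $B(y_i,\ell_1)$ and $B(z_i,\ell_0)$ contain almost all the mass of the $i$-th droplet, so $|y_i-z_i|=O(\rho)$. We first check that $Z(\psi;z,\ell_0)=O(1)$. Take $L'$ large and fixed.

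* On $\Omega(y,L'\rho)$ we have $|A_y-A_z|=O(\rho\sum|x-y_i|^{-2})$. Thus $\int|u|^2|A_y-A_z|^2=O(1+\varepsilon/\rho)$ there, and (C3) gives the bound.
* On $B(y_i,L'\rho)\setminus B(z_i,\ell_0)$ we have $|A_y|+|A_z|=O(1/\rho)$. There $G$ and $\varepsilon^{-2}\int|v|^2$ are bounded by Proposition 3.5 a), and $E_{ph}$ is bounded by (4.2) and (C3).

We can therefore apply Lemma 4.2 at $z$ with $s=L_0\rho$. Together with (C1) and (4.3), it gives $\tilde E(\psi;z,\ell_0)\le C+o(1)$, where $C$ no longer depends on (C3).

In both regimes, the term $\varepsilon^{-2}\int|v|^2$ in $Z$ is now controlled by (3.3) on $\Omega(z,\ell)$. The required Sobolev inequality holds there with a uniform constant. Indeed, it holds on $\mathcal O$, where $\int|v|^2=o(1)$, and we can then apply the inequality for the exterior of a disc to $\chi_if(|v|)$. This proves a).

*Step 3. Proof of b).* The function $u$ is bounded in $L^4$, since $|u|^4\lesssim1+W$. The convergence of the densities therefore follows from a) and Proposition 3.5. The bound on $j(v)$ follows from (4.2), (C3) and the Cauchy–Schwarz inequality.

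On $\Omega\setminus\Omega(y,\ell_1)$, (4.2) bounds $|j(u)|$ by $|u|$ times a function that is bounded in $L^2$. On $\Omega(y,\ell_1)$ we have $|j(u)|\le|u||\nabla u-iA_yu|+|u|^2|A_y|$, and $\int||u|^2-1||A_y|\to0$. The last assertion follows, because the fields $A_y$ are equi-integrable and $\limsup\int_{\Omega\setminus\Omega(q,\ell)}|u|^2\lesssim\ell$.

*Step 4. Proof of c).* Outside the cores, $\int|j(v)|\le\|v\|_{L^2}\|\nabla v\|_{L^2}=O(\varepsilon)$. If $\beta_0>0$, the Cauchy–Schwarz inequality thus gives

$$
E_{ph}(B(q_i,R_i+\ell))\ge|p_i|^2/(2M_i)-o(1),
$$

and (4.1) follows from (4.3).

Let $\beta_0=0$. Since $r_\varepsilon/\rho\to\infty$, there is $s\in(L_0\rho,r_\varepsilon/4)$ such that $s$ times the integral of the density of $Z(\psi;z,\ell_0)$ over $\bigcup\partial B(z_i,s)$ tends to zero. On $\partial B(z_i,s)$, after multiplying $u$ by a constant phase, we can therefore write $u=ae^{i(d_i\theta+\varphi)}$. Here $a\to1$ uniformly, $\varphi$ is single-valued with mean zero, and $s\int|\partial_\tau\varphi|^2\to0$.

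We extend $\psi$ from $B(z_i,s)$ to $B(z_i,2s)$. We interpolate $\varphi$ linearly to $0$ across the annulus, and $(a,v)$ linearly to $(1,0)$ across a layer of width $\varepsilon$. In this layer the potential is $\lesssim W+|v|^2$ evaluated on the circle, by (3.2). The extension therefore adds the energy $\pi d_i^2\log2+o(1)$. The extended map has particle number $n_i+O(\varepsilon^2)$ and momentum $\int j(v)=p_i+o(1)$.

Multiplying $v$ by $e^{-im\xi\cdot x}$ changes the energy by

$$
-\xi\cdot\int j(v)+\frac m2|\xi|^2\int|v|^2 .\tag{4.4}
$$

We take $\xi=p_i/M_i$, which lowers the energy by $|p_i|^2/(2M_i)+o(1)$. Finally, we dilate by a factor $1+o(1)$ to obtain the particle number $N_i$. This costs at most $C|n_i-N_i|/\varepsilon+o(1)$. By the definition and the monotonicity of $\gamma$,

$$
E(\psi;B(z_i,s))\ge\gamma(N_i,d_i,r_\varepsilon)+\pi d_i^2\log s+\frac{|p_i|^2}{2M_i}-\frac C\varepsilon|n_i-N_i|-o(1).
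$$

We sum over $i$, add the identity of Lemma 4.2, and use $\tilde E(\psi;z,s)\ge\tilde E(\psi;q,\ell)-o(1)$. This gives (4.1). ∎

### 4.3 Existence of well-prepared data

*Proof of Proposition 1.2.* Let $\beta_0>0$. Write $U[q,V]=\nabla(\theta_q+\varphi)$, and extend the single-valued function $\varphi$ smoothly to $\overline\Omega$. With the profiles of Lemma 3.6 b), centred at the points $q_i$, set

$$
u=e^{i(\theta_q+\varphi)}\prod a_i,\qquad v=\sum b_ie^{imV_i\cdot x}.
$$

Since $a_i$ vanishes on a fixed neighbourhood of $q_i$, we have $E_{ph}\to H(q,V)$. Conditions (W1)–(W3) follow.

Let $\beta_0=0$ and $L_0\rho\le r\le\sqrt\rho$. Choose $\psi_i=(u_i,v_i)$ on $B(q_i,r)$ that attains $\gamma(N_i,d_i,r)$ up to an error $\varepsilon$. By (4.4), $\int j(v_i)\to0$. By (3.5), the phase energy of $\psi_i$ is $\lesssim1+\log(r/\rho)$. Also $\int|u_i|^2\lesssim r^2$, since $|u_i|^2\le1+\sqrt{2W}$. Hence $\int|j(u_i)|\to0$.

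Set $\psi=(e^{i\theta_q},0)$ on $\Omega(q,r)$, and

$$
\psi=\big(u_ie^{i(\theta_q-d_i\theta)},\,v_ie^{imV_i\cdot x}\big)\quad\text{on }B(q_i,r).
$$

The function $\theta_q-d_i\theta$ is smooth near $q_i$. So (W2) holds, and

$$
E(\psi)=\sum\gamma(N_i,d_i,r)+H(q,V)+o(1).
$$

For $r=L\rho$ with fixed $L$, this family is confined with $q^0=q$. By (3.5), $\Lambda_0$ can be taken independent of $L$. Thus $\limsup\mathcal K\le K_0$ for every $L$. A diagonal argument gives $L_\varepsilon\to\infty$ such that $r_\varepsilon=L_\varepsilon\rho\le\sqrt\rho$ and $\mathcal K\le K_0+1$. The minimizing points in $\mathcal K$ tend to $q$, since the mass concentrates there. This gives (W1). ∎

## 5 Passage to the limit

A family that is well prepared at $(q,V)$ with $|q_i-q_i^0|<\delta/2$ is confined, and it satisfies

$$
\nu\to0,\qquad Q\to q,\qquad\mathcal P\to P(q,V).\tag{5.1}
$$

Indeed, (C1) holds with $\Lambda_0=H(q,V)+C$, by (W3) and (3.5). The convergence $Q\to q$ is immediate if $\beta_0=0$. If $\beta_0>0$, any weak limit of $|v|^2$ is carried by the discs, has mass $N_i$ on the $i$-th one, and is at most $1/\beta_0$, because $(\beta|v|^2-1)_+^2\le2W$. So it equals $\mu_q$. The convergence of $\mathcal P$ follows from (W2) and Proposition 4.3 b).

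We need a converse. We will use the identity, valid for real vector fields $A$ and $Y$,

$$
\tfrac12|\nabla u-iAu|^2=\tfrac12|\nabla u-iYu|^2+(Y-A)\cdot\big(j(u)-|u|^2Y\big)+\tfrac12|u|^2|Y-A|^2 .\tag{5.2}
$$

**Lemma 5.1.** A confined family that satisfies (5.1) and (W3) is well prepared at $(q,V)$ and satisfies (1.4).

*Proof.* Along a subsequence, $p_i\to M_i\tilde V_i$ and $j(u)\rightharpoonup\tilde U$ on every $\Omega(q,\ell)$. The field $\tilde U$ is curl-free with circulations $2\pi d_i$. By (4.1), (W3) and lower semicontinuity,

$$
\sum\frac{M_i}2|\tilde V_i|^2+\Phi(q)+\frac12\int_{\mathcal F(q)}|\tilde U-A_q|^2\le H(q,V).
$$

In particular, $\tilde U=U+\nabla\varphi$ with $U=U[q,V]$ and $\varphi\in H^1(\mathcal F(q))$. By (5.1) and Proposition 4.3 b), Lemma 2.1 b) applies. It gives $\tilde V=V$ and $\tilde U=U$. Conditions (W1) and (W2) now follow from Proposition 4.3.

Insert (5.2) with $A=A_q$ and $Y=U$ into (4.1). We find that the upper limit of the integral in (1.4) is $\lesssim\int_{\mathcal F(q)\setminus\Omega(q,\ell)}|U-A_q|^2$. As $\ell$ decreases to zero, the integral in (1.4) increases while this bound tends to zero. This proves (1.4). ∎

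*Proof of Theorems 1.3 and 1.5.* Denote the given solution of the limit system by $q^*$ and its energy by $H_0$. Choose $\delta$ as in Section 2, uniformly along $q^*([0,T])$, and let $q^0=q^*(0)$.

We prove the assertion on an interval $[0,\tau]$, where $\tau>0$ depends only on $q^*$ and the fixed parameters. The family $\psi_\varepsilon(\tau)$ is then well prepared again, with the same $H_0$. So finitely many repetitions cover $[0,T]$.

*Step 1. Confinement.* Let $\tau_\varepsilon\le\tau$ be the largest time up to which (C2) and $\mathcal K\le K_0+1$ hold. For small $\varepsilon$ these inequalities are strict at $t=0$.

For any choice of $t_\varepsilon\le\tau_\varepsilon$, the family $\psi_\varepsilon(t_\varepsilon)$ is confined. By Proposition 4.3, we therefore have $\mathcal K\le K_0+o(1)$ and $\Gamma_i\to2\pi d_i$, uniformly on $[0,\tau_\varepsilon]$. By (4.1) and (W3), also $|p_i|\lesssim1$. From (1.3) we obtain

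$$
|\dot\nu|\lesssim\frac1\varepsilon\|v\|_{L^2(\mathcal O)}\|\nabla v\|_{L^2(\mathcal O)}\lesssim1,\qquad
\dot Q_i=\frac{p_i}{M_i}+O(\varepsilon),\qquad|\dot{\mathcal P}|\lesssim1.\tag{5.3}
$$

Hence, if $\tau$ is small, all the inequalities are still strict at $\tau_\varepsilon$, and so $\tau_\varepsilon=\tau$. We may also assume that $|q_i^*-q_i^0|\le\delta/2$ on $[0,\tau]$.

Along a subsequence, $(Q,\mathcal P,\nu)$ converges uniformly to a Lipschitz function $(q,\bar P,\bar\nu)$, and $p_i\rightharpoonup M_i\dot q_i$ weakly-$*$ in $L^\infty$. By (5.1), the initial value of the limit is $(q^0,P(q^0,\dot q^*(0)),0)$. The bounds in Proposition 4.3 a) and b) are uniform in $t$, since they hold along every sequence of times.

*Step 2. The fluid velocity.* Along a further subsequence, $j(u_\varepsilon)$ converges weakly in $L^{4/3}$ on each set $\{(t,x):x\in\Omega(q(t),\ell)\}$, to a field $J$. By (4.1), $J-A_q$ is square integrable on the union of these sets.

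At each fixed time, every limit point of $j(u_\varepsilon)$ is curl-free with circulations $2\pi d_i$. These are linear conditions, so by dominated convergence they hold for $J(t)$ for almost every $t$.

By Proposition 4.3 b), we can pass to the limit in the first equation of (1.3). For $\varphi\in C^\infty(\overline\Omega)$ this gives

$$
\int_{\mathcal F(q)}J\cdot\nabla\varphi=\frac d{dt}\int_{\mathcal F(q)}\varphi=-\sum_i\int_{\partial B(q_i,R_i)}\varphi\,\dot q_i\cdot n,
$$

where the right-hand side is zero if $\beta_0=0$. Thus $J-U[q,\dot q]$ is an $L^2$ gradient that is orthogonal to all gradients. We conclude that $J=U:=U[q,\dot q]$ for almost every $t$. In particular, $\bar P=P(q,\dot q)$.

*Step 3. The modulated energy.* Let

$$
D_\varepsilon(t)=\int_{\mathcal O}\frac12|\nabla u-iUu|^2+\frac1{2m}|\nabla v|^2+\frac W{\varepsilon^2}.
$$

This is $\lesssim1$. Let $D\ge0$ be a weak-$*$ limit in $L^\infty(0,\tau)$. We integrate (4.1) against a nonnegative function of time and use (5.2) with $A=A_q$ and $Y=U$. The middle term of (5.2) vanishes in the limit, by Step 2. Using lower semicontinuity for $|p_i|^2$ and then letting $\ell\to0$, we obtain

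$$
D\le H_0-H(q,\dot q)+C_0\bar\nu\qquad\text{almost everywhere}.\tag{5.4}
$$

By (3.3), $\|v\|^2_{L^2(\mathcal O)}\lesssim\varepsilon^2(D_\varepsilon+D_\varepsilon^2)\lesssim\varepsilon^2D_\varepsilon$. The first estimate in (5.3) therefore gives

$$
|\dot{\bar\nu}|\lesssim D.\tag{5.5}
$$

Finally, with $\zeta=\nabla u-iUu$, we have

$$
\operatorname{Re}(\nabla u\otimes\nabla\bar u)=\operatorname{Re}(\zeta\otimes\bar\zeta)+U\otimes j(u)+j(u)\otimes U-|u|^2U\otimes U .
$$

The sum of the last three terms converges weakly to $U\otimes U$ on $(0,\tau)\times\mathcal O$. The momentum equation in (1.3) thus yields

$$
\big|\dot{\bar P}-F(q,\dot q)\big|\lesssim D.\tag{5.6}
$$

*Step 4. Conclusion.* Let

$$
\Xi=|q-q^*|+|\bar P-P(q^*,\dot q^*)|+\bar\nu .
$$

By Lemma 2.1 a), the velocity, $F$ and $H$ are smooth functions of $(q,P)$. Since $H_0=H(q^*,\dot q^*)$, (5.4) gives $D\lesssim\Xi$. By (5.5), (5.6) and Lemma 2.1 a), we then have $\Xi(t)\lesssim\int_0^t\Xi$. Hence $\Xi=0$.

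The limit is thus independent of the subsequence. For $t_\varepsilon\to t$, the family $\psi_\varepsilon(t_\varepsilon)$ satisfies (5.1) and (W3) at $(q^*(t),\dot q^*(t))$. Lemma 5.1 completes the proof. ∎

*Proof of Theorem 1.4.* We drop the index $1$. In the unit disc, $\Phi(q)=\pi d^2\log(1-|q|^2)$. The limiting angular momentum is

$$
\mathcal L(q,V)=Mq^\perp\cdot V+\int x^\perp\cdot U_q=Mq^\perp\cdot V+\pi d(1-|q|^2).
$$

With $\omega=\pi d/M$, a direct calculation gives

$$
\mathcal H:=H-\omega(\mathcal L-\pi d)=\frac M2|V-\omega q^\perp|^2+\Upsilon(q),\qquad
\Upsilon(q)=\pi d^2\Big(\frac{\pi}{2M}|q|^2+\log(1-|q|^2)\Big).
$$

Let $M<\pi/2$. Take $q^0=0$, and $\delta$ so small that $\Upsilon(q)\gtrsim|q|^2$ for $|q|\le\delta$. Let the data be well prepared at $(\bar q,\bar V)$ with $|\bar q|+|\bar V|<\eta'$. Define $\tau_\varepsilon$ as in Step 1 above, but with $\tau=\infty$, and consider arbitrary finite times $t_\varepsilon\le\tau_\varepsilon$.

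Since $\int|v|^2$ is conserved and there is only one core, $\nu\to0$. Along a subsequence, $Q\to q$ and $p\to MV$. Also $j(u)\rightharpoonup U_q+\nabla\varphi$ with $\varphi\in H^1(\Omega)$, as in Lemma 5.1.

By Proposition 4.3 b), $j(u)$ does not concentrate at $q$, while $j(v)\rightharpoonup MV\delta_q$. Since $\int x^\perp\cdot\nabla\varphi=0$, conservation of angular momentum gives $\mathcal L(q,V)=\mathcal L(\bar q,\bar V)$. Together with (4.1), this yields

$$
\mathcal H(q,V)+\limsup\tilde E(\psi_\varepsilon(t_\varepsilon);q,\ell)\le\mathcal H(\bar q,\bar V)\lesssim\eta'^2 .\tag{5.7}
$$

In particular $|q|\lesssim\eta'$. For small $\eta'$ and $\varepsilon$, all the inequalities defining $\tau_\varepsilon$ therefore remain strict, and so $\tau_\varepsilon=\infty$.

Thus (5.7) applies to arbitrary sequences of positive times, and the same argument covers negative times. For $\eta'$ small we have $|A_q-A_0|\le C(\eta)\eta'$ on $\{|x|>\eta\}$. Stability now follows from (5.7) and (3.3).

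Let $M\ge\pi/2$. Identifying $\mathbb R^2$ with $\mathbb C$, the substitution $q=e^{i\omega t}Y$ turns (1.2) into $M\ddot Y=-\nabla\Upsilon(Y)$. The radial derivative of $\Upsilon$ is negative on $(0,1)$. So a solution with $\dot Y(0)=0$ and arbitrarily small $Y(0)\neq0$ reaches $|q|=3/4$ in finite time. By Proposition 1.2 and Theorem 1.3, there are solutions of (1.1) whose droplet does the same. This contradicts stability with $\eta=1/2$. ∎
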